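\documentclass{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand\EE{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\QQ{\mathbb Q}
\newcommand\RR{\mathbb R}
\newcommand\cH{\mathcal H}
\newcommand\cB{\mathcal B}
\newcommand\cF{\mathcal F}
\newcommand\one{\mathbf 1}
\newcommand\dd{\,\mathrm d}
\def\e{\epsilon}

\title{Discretionary bonuses under general risk aversion and effort cost:\\ regularity and the golden hello threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the finite-horizon contracting model of Alonso Alvarez, Ekren and Huang, in which a principal pays up to $N$ bonuses at times of her choice. We prove their viscosity characterization of the principal's value without any of the restrictions they place on risk aversion and on the cost of effort. We also show that the value function has a locally Lipschitz derivative in the agent's utility, although it need not be a classical solution. We then determine when bonuses are paid. If the agent is impatient enough, then for large $N$ the payment region is asymptotically $\{y\ge b(t)\sqrt{\log N}\}$, with $b$ explicit. In particular, the sign-on bonus eventually vanishes for each fixed reservation utility, as those authors conjectured. Finally, we find the exact rate at which the principal's value approaches its upper bound.
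\end{abstract}

\section{Introduction}
A principal (she) who cannot observe the effort of an agent (he) has to make his pay depend on output. If she can only pay him a limited number of times, she must also decide when to do so. An early payment is cheap when the agent is impatient. But it uses up utility that she could otherwise take away after a bad performance, and under limited liability this reserve is her only source of incentives.

Continuous-time contracting goes back to Holmstr\"om and Milgrom \cite{HM}. Its reduction to a control problem for the agent's continuation utility is due to Sannikov \cite{San} and, in general form, to \cite{CPT}. Possama\"i and Touzi \cite{PT} showed that Sannikov's problem degenerates when $\delta\gamma\le1$. Here $\delta$ is the agent's discount rate divided by the principal's, and the agent's utility function is $\xi^{1/\gamma}$. Lump-sum payments at fixed dates are treated in \cite{ABEH}.

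Alonso Alvarez, Ekren and Huang \cite{AEH} let the principal choose the dates of $N$ bonuses. Their main result, \cite[Theorem 2]{AEH}, identifies the value function as the viscosity solution of a system of variational inequalities. It also shows that this function is concave, and describes the bonus through its one-sided derivatives. The result assumes that $\gamma>2$ and that the cost of effort $h$ is $C^3$, with $h'$ convex, $h'(0)>0$ and $h''(0)>0$. This excludes square-root utility and quadratic cost. The region where bonuses are paid, including the sign-on bonus or ``golden hello'', is studied there numerically.

More regularity is known for related problems. Bovo, De Angelis and Villeneuve \cite{BDV} and Chen, Qian and Qiao \cite{CQQ} obtain classical solutions under limited liability, for quadratic cost and a single terminal payment. (In \cite{BDV}, a golden hello is an initial promise above the outside option. Here it is a payment at time zero.) For impulse control of a nondegenerate diffusion, Sobolev regularity is proved in \cite{CG}. These results do not cover the present problem, which combines impulses, a state constraint, and a controlled volatility that may vanish or be arbitrarily large.

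We make three contributions.
\begin{enumerate}[label=\roman*)]
\item Theorem \ref{thm:main} removes all the extra assumptions of \cite[Theorem 2]{AEH}. It adds $C^{1,1}$ regularity in the agent's utility, smooth fit, and a formula for the bonus. Proposition \ref{prop:sharp} shows that classical regularity fails, even under the assumptions of \cite{AEH}.
\item Theorem \ref{thm:timing} shows that no early bonus is ever paid if $\delta\gamma<1$. If $\delta\gamma>1$, an agent with a high enough reservation utility receives all the bonuses at signing.
\item Theorem \ref{thm:many} locates the payment region for large $N$, with the sharp constant. It settles the conjecture at the end of \cite[Section 5.4]{AEH} that the sign-on bonus eventually vanishes. This is true for each reservation utility, but not uniformly in it.
\end{enumerate}

The main tool is a localized three-point maximum principle (Lemma \ref{lem:three}). It descends from Korevaar's concavity principle \cite{Kor}. See \cite{GGIS,KLM} for the preservation of convexity and quasiconvexity by viscosity solutions, and \cite{Kry} for second-derivative bounds in degenerate control problems without state constraints. The barrier that ends the proof of Theorem \ref{thm:many} is in the spirit of \cite{BF}.

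Section \ref{sec:model} recalls the model. Section \ref{sec:sb} states the characterization, and Section \ref{sec:bonus} describes the bonus payments. All proofs are in the appendices.

\section{The principal-agent model}\label{sec:model}
We use the model of \cite{AEH}. Fix positive constants $T,\sigma,r,\rho,k,\bar a$, and put $\delta:=r/\rho$. The agent chooses an effort process $a$ with values in $[0,\bar a]$, and output has drift $a_t$ and volatility $\sigma$. Our only standing assumptions are those that define the model:
\begin{itemize}
\item the agent's utility function is $u(\xi)=\xi^{1/\gamma}$, with $\gamma>1$;
\item his cost of effort $h$ is increasing, strictly convex and $C^1$, with $h(0)=0$.
\end{itemize}
A contract consists of bonuses $\xi_1,\dots,\xi_N\ge0$, paid at stopping times $\tau_1\le\dots\le\tau_N<T$, and a final payment $\xi_T\ge0$. Each is determined by the output observed up to its date. The criteria of the agent and of the principal are
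\begin{align*}
J^{\rm A}&=\EE\Big[\sum_{i=1}^N e^{-r\tau_i}u(\xi_i)+e^{-rT}u(\xi_T)-\int_0^T re^{-rt}h(a_t)\dd t\Big],\\
J^{\rm P}&=\EE\Big[\int_0^T\rho e^{-\rho t}a_t\dd t-(1+k)\sum_{i=1}^N e^{-\rho\tau_i}\xi_i-e^{-\rho T}\xi_T\Big].
\end{align*}
The agent maximizes $J^{\rm A}$, and accepts the contract if he obtains at least $u(R)$, where $R\ge0$.

\section{The second-best problem}\label{sec:sb}
\subsection{The principal's problem}
We start from the control formulation of \cite[Section 4.1]{AEH}. For $z\in\RR$, let $\hat a(z)$ be the maximizer of $za-h(a)$ over $[0,\bar a]$. The function $\hat a$ is continuous and nondecreasing. It vanishes exactly for $z\le h'(0)$, and equals $\bar a$ exactly for $z\ge\bar z:=h'(\bar a)$.

Let $B$ be a Brownian motion with augmented filtration $(\cF_s)$. A control with $n$ bonuses at $(t,y)\in[0,T)\times[0,\infty)$ consists of a real predictable process $Z$, stopping times $t\le\tau_1\le\dots\le\tau_n<T$, and $\cF_{\tau_i}$-measurable utilities $\eta_i\ge0$. It is admissible if $\EE(\int_t^TZ_s^2\dd s)^{p/2}<\infty$ for some $p>2\vee\gamma$, and if the continuation utility
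\[
Y_s=y+\int_t^s r\big(Y_{s'}+h(\hat a(Z_{s'}))\big)\dd s'+\int_t^s r\sigma Z_{s'}\dd B_{s'}-\sum_{i=1}^n\eta_i\one_{\{\tau_i\le s\}}
\]
stays nonnegative. The value function, written $V^{p,n}$ in \cite{AEH}, is
\begin{equation}\label{eq:V}
V^n(t,y):=\sup\EE\Big[\int_t^T\!\rho e^{-\rho(s-t)}\hat a(Z_s)\dd s-(1+k)\sum_{i=1}^ne^{-\rho(\tau_i-t)}\eta_i^\gamma-e^{-\rho(T-t)}Y_T^\gamma\Big].
\end{equation}
The principal's value is $V^{{\rm P},N}:=\sup_{y\ge u(R)}V^N(0,y)$.

\subsection{Main result for the second-best problem}
Define
\begin{align*}
\mathcal Gv&:=\rho v-ryv_y-\sup_{z\ge0}\Big\{\rho\hat a(z)+rh(\hat a(z))v_y+\tfrac12r^2\sigma^2z^2v_{yy}\Big\},\\
\mathcal Mv(t,y)&:=\sup_{0\le\eta\le y}\{v(t,y-\eta)-(1+k)\eta^\gamma\},\\
g^n(y)&:=-\big(1+n(1+k)^{-1/(\gamma-1)}\big)^{1-\gamma}y^\gamma,
\end{align*}
and set $V^n(T,\cdot):=g^n$. For $0\le n\le N$, consider the system
\begin{equation}\label{eq:system}
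\begin{gathered}
\min\{-v^n_t+\mathcal Gv^n,\ v^n-\mathcal Mv^{n-1},\ -v^n_{yy}\}=0\quad\text{in }(0,T)\times(0,\infty),\\
v^n(T,\cdot)=g^n,\qquad v^n(\cdot,0)=0,
\end{gathered}
\end{equation}
where the middle entry is omitted for $n=0$.

\begin{theorem}\label{thm:main}
The following hold for every $\gamma>1$ and every $h$ as in Section \ref{sec:model}.
\begin{enumerate}
\item $(V^n)_{n=0}^N$ is the unique viscosity solution of \eqref{eq:system} that is continuous on $[0,T]\times[0,\infty)$ and satisfies
\begin{equation}\label{eq:growth}
\lim_{y\to\infty}\ \max_{0\le t\le T}\frac{v^n(t,y)}{y}=-\infty,\qquad 0\le n\le N .
\end{equation}
\item $V^n(t,\cdot)$ is concave. For every compact interval $D\subset(0,\infty)$, the function $V^n$ is Lipschitz on $[0,T]\times D$. On this set $V^n_y$ exists, is continuous, and is Lipschitz in $y$ uniformly in $t$. The equations in \eqref{eq:system} hold almost everywhere.
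\item For $n\ge1$ and $y>0$, the supremum in $\mathcal MV^{n-1}(t,y)$ is attained at a unique point $\eta^{n,*}(t,y)$, and $\eta^{n,*}(t,y)<y$. The function $\eta^{n,*}$ is continuous, and both $\eta^{n,*}$ and $y-\eta^{n,*}$ are nondecreasing in $y$. Wherever $V^n=\mathcal MV^{n-1}$,
\begin{equation}\label{eq:fit}
V^n_y(t,y)=V^{n-1}_y(t,y-\eta^{n,*}),\qquad
\eta^{n,*}(t,y)=\Big(\frac{(-V^n_y(t,y))^+}{\gamma(1+k)}\Big)^{1/(\gamma-1)} .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:sharp}
Suppose that $h'(0)>0$.
\begin{enumerate}
\item Without \eqref{eq:growth}, the system \eqref{eq:system} has a second continuous viscosity solution of polynomial growth.
\item If $\gamma>2$, then $V^0\notin C^{1,2}((0,T)\times(0,\infty))$.
\end{enumerate}
\end{proposition}

\begin{remark}\hfill
\begin{enumerate}[label=\roman*)]
\item The comparison lemmas of \cite{AEH} give uniqueness among functions lying between two explicit barriers. Condition \eqref{eq:growth} is weaker. By Proposition \ref{prop:sharp}.1 it cannot be dropped.
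\item By \eqref{eq:fit}, a bonus leaves the marginal cost of the agent's utility unchanged. No bonus is paid where $V^n_y\ge0$.
\end{enumerate}
\end{remark}

\section{The bonus payment region}\label{sec:bonus}
As in \cite[Section 5.3]{AEH}, the region where a positive bonus is paid is
\[
\cB^n:=\{(t,y)\in[0,T)\times(0,\infty):\ V^n(t,y)=\mathcal MV^{n-1}(t,y),\ \eta^{n,*}(t,y)>0\}.
\]
An agent who starts with utility $y$ receives a golden hello if $(0,y)\in\cB^N$.

\subsection{The role of relative patience}
\begin{theorem}\label{thm:timing}
Let $n\ge1$.
\begin{enumerate}
\item If $\delta\gamma\le1$, then $V^n$ is the value of the problem with no bonuses and terminal reward $g^n$. If $\delta\gamma<1$, then $\cB^n=\emptyset$, and the supremum in \eqref{eq:V} is not attained for any $t<T$ and $y>0$.
\item If $\delta\gamma>1$, there is a constant $C$, independent of $n$, such that $[0,T)\times[Cn,\infty)\subset\cB^n$. On this set all remaining bonuses are paid at once, in equal amounts:
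\[
V^n(t,y)=\max_{0\le\eta\le y/n}\{V^0(t,y-n\eta)-n(1+k)\eta^\gamma\}.
\]
\item If $\gamma>2$ and $t<T$, then $\eta^{n,*}(t,y)=0$ for all small $y>0$.
\end{enumerate}
\end{theorem}

Parts 2 and 3 confirm observations made numerically in \cite{AEH}. Part 1 shows that the nonempty payment region computed there for $\delta\gamma<1$ is not a feature of the continuous problem.

One might expect every time section of $\cB^n$ to be a half-line when $\delta\gamma>1$. This is false in general.

\begin{proposition}\label{prop:disc}
Suppose that $h'(0)>0$, $\gamma<2$ and $\delta\gamma>1$. For every large enough $\sigma$, there are $n\ge1$ and $t<T$ such that $\{y:(t,y)\in\cB^n\}$ is disconnected.
\end{proposition}

\subsection{Many bonus payments}
A threshold does emerge as $N\to\infty$. Put
\[
b(t):=\sigma h'(\bar a)\sqrt{(\gamma-1)\,r\,\big(1-e^{-2r(T-t)}\big)} .
\]

\begin{theorem}\label{thm:many}\hfill
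\begin{enumerate}
\item Let $\delta\gamma>1$ and $\e>0$. For all large $N$ and all $(t,y)\in[0,T)\times(0,\infty)$,
\begin{align*}
y\ge(b(t)+\e)\sqrt{\log N}\quad&\Longrightarrow\quad(t,y)\in\cB^N,\\
y\le(b(t)-\e)\sqrt{\log N}\quad&\Longrightarrow\quad(t,y)\notin\cB^N .
\end{align*}
\item Let $\delta>0$ and $R\ge0$ be arbitrary, and let $y_N$ maximize $V^N(0,\cdot)$ on $[u(R),\infty)$. Then $y_N\sim b(0)\sqrt{\log N}$, and $(0,y_N)\notin\cB^N$ for all large $N$.
\item For every $\delta>0$ and $R\ge0$, as $N\to\infty$,
\[
\bar a(1-e^{-\rho T})-V^{{\rm P},N}\ \sim\ (1+k)\Lambda^\gamma\,\frac{(\log N)^{\gamma/2}}{N^{\gamma-1}},
\]
where
\[
\Lambda:=\begin{cases}
b(0)+(r-\rho/\gamma)\int_0^Te^{-\rho s/\gamma}b(s)\dd s,&\delta\gamma>1,\\[2pt]
e^{(r-\rho/\gamma)T}\,b(0),&\delta\gamma\le1.
\end{cases}
\]
\end{enumerate}
\end{theorem}

\begin{remark}\hfill
\begin{enumerate}[label=\roman*)]
\item The threshold balances two costs. Delivering a fixed utility in $N$ instalments costs about $N^{1-\gamma}$. An agent who works at full effort from the level $b(t)\sqrt{\log N}$ reaches zero with probability $N^{1-\gamma+o(1)}$.
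\item With observable effort the loss is $O(N^{1-\gamma})$, since the principal can impose $\bar a$ and pay equal bonuses. The logarithm in part 3 is therefore due to moral hazard.
\item We do not decide whether the sections of $\cB^n$ are exact half-lines when $\gamma\ge2$, or whether \eqref{eq:V} is always attained when $\delta\gamma\ge1$. No proof below assumes that an optimal control exists.
\end{enumerate}
\end{remark}

\appendix
\section{Proof of Theorem \ref{thm:main}}
We first discount the state, which removes it from the coefficients. We then establish the viscosity property, uniqueness and regularity, in that order. The comparison principle, Lemma \ref{lem:cmp}, is proved in Appendix \ref{app:cmp}. The letter $C$ denotes a positive constant that may change from line to line.

\subsection{Discounted variables and dynamic programming}
Let $\lambda:=r\gamma-\rho$, which has the sign of $\delta\gamma-1$. Put
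\begin{gather*}
U^n(t,x):=e^{-\rho t}V^n(t,e^{rt}x),\qquad X_s:=e^{-rs}Y_s,\qquad\zeta_i:=e^{-r\tau_i}\eta_i,\\
f(t,z):=\rho e^{-\rho t}\hat a(z),\qquad\mu(t,z):=re^{-rt}h(\hat a(z)),\qquad\varsigma(t):=r\sigma e^{-rt},\\
c(t):=(1+k)e^{\lambda t},\qquad\bar\mu:=rh(\bar a),\qquad\bar U(t):=\bar a(e^{-\rho t}-e^{-\rho T}).
\end{gather*}
We abbreviate $\int f(s,Z_s)\dd s$ to $\int f$, and likewise for $\mu$. Then
\[
X_s=\bar X_s-\sum_i\zeta_i\one_{\{\tau_i\le s\}},\qquad\bar X_s:=x+\int_t^s\mu+\int_t^s\varsigma Z\dd B,
\]
and $U^n(t,x)$ is the supremum, subject to $X\ge0$, of
\[
J:=\EE\Big[\int_t^Tf-\Pi\Big],\qquad\Pi:=\sum_{i=1}^nc(\tau_i)\zeta_i^\gamma+e^{\lambda T}X_T^\gamma .
\]
Postponing a bonus, with $Z$ and $\zeta_i$ unchanged, preserves admissibility.

Define
\[
\cH(t,p,q):=\max_{0\le z\le\bar z}\big\{f(t,z)+\mu(t,z)p+\tfrac12\varsigma(t)^2z^2q\big\}.
\]
This function is continuous and nonnegative. It is convex, nondecreasing and Lipschitz in $(p,q)$, with Lipschitz constant $\bar\mu$ in $p$. For $q\le0$, the maximum is unchanged if $z$ ranges over $\RR$. In that case a maximizer satisfies $\frac12\varsigma^2z^2|q|\le f+\mu|p|$, and hence
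\begin{equation}\label{eq:Ht}
|\cH(t,p,q)-\cH(t',p,q)|\le C(1+|p|)|t-t'|\qquad(q\le0).
\end{equation}
The equation in \eqref{eq:system} is equivalent to
\begin{equation}\label{eq:E}
\min\{-v_t-\cH(t,v_x,v_{xx}),\ v-\Psi,\ -v_{xx}\}=0 .
\end{equation}
For $v=U^n$ the obstacle is $\Psi=\Psi^n$, where $\Psi^0:=-\infty$ and
\[
\Psi^n(t,x):=\sup_{0\le\zeta\le x}\{U^{n-1}(t,x-\zeta)-c(t)\zeta^\gamma\}.
\]

Finally, let $\omega(t):=(\min_{[t,T]}c)^{1/\gamma}$ and
\[
A_n(t):=\big(n\,\omega(t)^{-\gamma/(\gamma-1)}+e^{-\lambda T/(\gamma-1)}\big)^{1-\gamma},\qquad G_n(t,x):=-A_n(t)x^\gamma .
\]
The functions $\omega$ and $A_n$ are smooth and nondecreasing, and $U^n(T,\cdot)=G_n(T,\cdot)$. By H\"older's inequality, $A_n(t)x^\gamma$ is the least cost of delivering a total $x$ through $n$ bonuses in $[t,T]$ and a final payment. In particular $\Pi\ge A_n(t)\bar X_T^\gamma$.

We use the standard conditioning property of controls on Wiener space (see \cite{CTT}). Given $\cF_\theta$, the part of an admissible control that follows a stopping time $\theta$ is almost surely an admissible control from the current state, driven by the later increments of $B$. In particular, nearly optimal controls can be chosen to depend on those increments only.

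\begin{lemma}\label{lem:basic}
Allowing $\tau_i=T$ does not change $U^n$. The function $U^n$ is nonincreasing in $t$, nondecreasing in $n$ and concave in $x$. It is continuous on $[0,T]\times[0,\infty)$, vanishes at $x=0$, and is Lipschitz on $[0,T]\times D$ for each compact $D\subset(0,\infty)$. Moreover,
\begin{equation}\label{eq:bounds}
G_n\le U^n\le G_n+\bar U .
\end{equation}
\end{lemma}

\begin{proof}
Take a control with $\tau_i\le T$, and let $t<s<T$. Follow it up to and including time $s$, and then set $Z=0$. If $j$ bonuses remain, pay them at $s$, splitting $X_s$ between them and the final payment in the proportions that attain $A_j(T)$. These payments cost at most $e^{2|\lambda|(T-s)}A_j(s)X_s^\gamma$. By Jensen's inequality, the payments they replace have conditional expected cost at least $A_j(s)X_s^\gamma$. The lost output is at most $\bar U(s)$. Letting $s\uparrow T$ proves the first claim. From now on we allow $\tau_i=T$.

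The monotonicity statements follow by waiting and by adding a zero bonus. The choice $Z=0$ gives the lower bound in \eqref{eq:bounds}. Jensen's inequality and $\EE\bar X_T\ge x$ give the upper bound. Consequently, controls with $J\ge U^n(t,x)-1$ satisfy
\begin{equation}\label{eq:cost}
\EE\Pi\le C(1+x^\gamma).
\end{equation}

Next we treat the boundary. Since $h(\hat a(z))\le z\hat a(z)$, we have $0\le\mu\le(\bar a/\sigma)\varsigma|Z|$. A Girsanov transformation with kernel bounded by $\bar a/\sigma$ therefore gives a measure $\QQ$ under which $\bar X$ is a nonnegative continuous local martingale. Writing $\bar X$ as a time-changed Brownian motion, and using the Cauchy--Schwarz inequality, we get
\[
\PP(\langle\bar X\rangle_T>\e)^2\le C\,\QQ(\langle\bar X\rangle_T>\e)\le Cx/\sqrt\e .
\]
Thus $\int Z_s^2\dd s\to0$ in probability as $x\to0$, uniformly in $t$ and in the control. The function $\hat a$ is bounded, and $\hat a(z)\le\e+C_\e z^2$ for each $\e>0$. Hence $\EE\int f\to0$, and $U^n(t,x)\to0=U^n(t,0)$ uniformly in $t$.

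Now let $t<s\le T$, and let $\hat U(s,\cdot)$ be the concave envelope of $U^n(s,\cdot)$ on $[0,\infty)$. Any two-point law on $[0,\infty)$ with mean $x$ is the law of a nonincreasing function of $B_s-B_t$. The martingale closed by this variable is bounded and nonnegative, and its integrand is nonpositive. It is therefore a state process with $Z\le0$ and zero effort. Continuing it with nearly optimal controls from the two points gives $\hat U(s,x)\le U^n(t,x)$.

Conversely, take a nearly optimal control at $(t,x)$ and postpone each bonus to $\tau_i\vee s$. By \eqref{eq:cost}, conditioning at $s$, and Jensen's inequality,
\[
U^n(t,x)\le C(1+x^\gamma)(s-t)+\sup\{\hat U(s,x'):x\le x'\le x+\bar\mu(s-t)\}.
\]
The concave functions $\hat U(s,\cdot)$ obey \eqref{eq:bounds}, so they are locally Lipschitz on $(0,\infty)$, uniformly in $s$. It follows that
\[
\hat U(s,x)\le U^n(t,x)\le\hat U(s,x)+C_D(s-t),\qquad x\in D.
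\]
Letting $s\downarrow t$, and using the continuity at $x=0$, we see that $U^n(t,\cdot)$ is concave. Hence $\hat U=U^n$, and the same inequalities give the Lipschitz bound in time.
\end{proof}

For $n\ge1$, it follows that $\Psi^n$ is continuous and concave in $x$. Also $\Psi^n(T,\cdot)=U^n(T,\cdot)$.

\begin{lemma}\label{lem:visc}
$U^n$ is a viscosity solution of \eqref{eq:E} with $\Psi=\Psi^n$. For every admissible control and every stopping time $\theta$ with values in $[t,T]$,
\begin{equation}\label{eq:dpp}
J\le\EE\Big[\int_t^{\theta\wedge\tau_1}f+U^n(\theta,\bar X_\theta)\one_{\{\theta<\tau_1\}}+\Psi^n(\tau_1,\bar X_{\tau_1})\one_{\{\tau_1\le\theta\}}\Big].
\end{equation}
If $n=0$, we set $\tau_1:=\infty$ and omit the last term.
\end{lemma}

\begin{proof}
Inequality \eqref{eq:dpp} follows by conditioning at $\theta\wedge\tau_1$. Paying at once shows that $U^n\ge\Psi^n$.

Let $Z$ be a constant in $[0,\bar z]$, and let $\theta$ be the exit time of $(s,\bar X_s)$ from a small rectangle around $(t,x)$. Then
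\begin{equation}\label{eq:dpp2}
U^n(t,x)\ge\EE\Big[\int_t^\theta f+U^n(\theta,\bar X_\theta)\Big].
\end{equation}
To see this, choose a nearly optimal control at each point of a fine finite grid. After $\theta$, wait until the next grid time and use the control of the nearest grid point below $\bar X_\theta$. Add the surplus to the final payment. By \eqref{eq:cost} and continuity, the error vanishes with the mesh. Now \eqref{eq:dpp2} and It\^o's formula give $-\varphi_t-\cH(t,\varphi_x,\varphi_{xx})\ge0$ for a smooth $\varphi$ touching $U^n$ from below. Concavity gives $\varphi_{xx}\le0$. So $U^n$ is a supersolution.

Suppose that $\varphi$ touches $U^n$ strictly from above at $(t,x)$, and that all entries of \eqref{eq:E} are positive for $\varphi$ there. On a small closed rectangle they remain positive. For some $\e>0$ we have $\varphi\ge\Psi^n+\e$ on the rectangle and $\varphi\ge U^n+\e$ on its boundary. Since $\varphi_{xx}<0$, we have $\varphi_t+f+\mu\varphi_x+\frac12\varsigma^2z^2\varphi_{xx}\le0$ for every real $z$. Take $\theta$ to be the exit time. Then \eqref{eq:dpp} and It\^o's formula give $J\le U^n(t,x)-\e$ for every control, a contradiction.
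\end{proof}

\subsection{Proof of Theorem \ref{thm:main}.1}
By Lemmas \ref{lem:basic} and \ref{lem:visc}, only uniqueness remains. Arguing by induction on $n$, let $v$ be a continuous solution of \eqref{eq:E} with $\Psi=\Psi^n$. Suppose that it has the boundary and terminal values of $U^n$, and satisfies \eqref{eq:growth}.

We first show that $v$ obeys \eqref{eq:bounds}. For $p\ge0$, let
\[
S(t,x):=\bar U(t)+\max_{x'\ge0}\{G_n(t,x')+px'\}-px .
\]
Then $S\ge G_n+\bar U\ge\Psi^n$ and $S_t\le\bar U'\le-\cH(t,-p,0)$, so $S$ is a supersolution. It dominates $v$ at $t=T$, at $x=0$, and, by \eqref{eq:growth}, for large $x$. Lemma \ref{lem:cmp} gives $v\le S$. Minimizing over $p$ yields $v\le G_n+\bar U$.

If $\lambda>0$ and $n\ge1$, then $v\ge\Psi^n\ge G_n$. Otherwise $G_n$ does not depend on $t$. Since $-v_t\ge\cH\ge0$ in the viscosity sense, $v$ is nonincreasing in $t$, and again $v\ge G_n$.

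Thus $v-U^n$ is bounded. Let
\begin{equation}\label{eq:psi}
\psi(t,x):=\log(1+x)+(1+\bar\mu)(T-t).
\end{equation}
We have $\psi\ge0$, $\psi_{xx}<0$ and $\psi_t+\bar\mu\psi_x\le-1$, so adding $\e\psi$ to a supersolution gives a supersolution. Lemma \ref{lem:cmp} on large rectangles gives $|v-U^n|\le\e\psi$ for every $\e>0$. \qed

\subsection{Proof of Theorems \ref{thm:main}.2 and \ref{thm:main}.3}
Recall that $\phi$ is quasiconvex if $\phi(x_0)\le\max\{\phi(x_1),\phi(x_2)\}$ whenever $x_1\le x_0\le x_2$.

\begin{lemma}\label{lem:three}
Let $v$ be continuous on $[t_*,T]\times[x_-,x_+]$ and $L$-Lipschitz in $x$. Suppose that $v$ is a viscosity solution of \eqref{eq:E} in the interior, with $\Psi$ continuous or $\Psi=-\infty$. Let $K>0$ and $\xi_-<\xi_+$, and put $I(t):=[\xi_-,\xi_++\bar\mu t]$. Assume that
\[
I(T)\subset(x_-+L/K,\ x_+-L/K).
\]
Say that a function $\phi$ on $[x_-,x_+]$ has property $\mathrm Q(t)$ if $\phi(x)+\frac K2(x-\xi)^2$ is quasiconvex in $x$ for every $\xi\in I(t)$.

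Suppose that $v(T,\cdot)$ has property $\mathrm Q(T)$. If $\Psi$ is finite, suppose also that $\Psi(t,\cdot)$ has property $\mathrm Q(t)$ for every $t$. Then $v(t,\cdot)$ has property $\mathrm Q(t)$ for every $t\in[t_*,T]$.
\end{lemma}

\begin{proof}
Put $W(t,x,\xi):=v(t,x)+\frac K2(x-\xi)^2$, and suppose that the conclusion fails. By continuity, it fails at some $t>t_*$. The function
\[
m(w_1,w_2):=\e\log(e^{w_1/\e}+e^{w_2/\e})
\]
lies between $\max w_i$ and $\max w_i+\e\log2$. Its partial derivatives are positive and sum to one. For $j\ge1$, maximize
\[
\Phi:=W(t_0,x_0,\xi)-m(w_1,w_2)-\frac{\e}{t_0-t_*},\qquad w_i:=W(t_i,x_i,\xi)+j(t_i-t_0)^2,
\]
over three points of the rectangle with $x_1\le x_0\le x_2$, and over $\xi\in I(t_0)$. If $\e$ is small and fixed, the maximum has a positive lower bound independent of $j$.

Hence $j(t_i-t_0)^2$ is bounded. Along a subsequence the maximizers converge, and the three times have a common limit $\hat t>t_*$. At the limit, $W$ is strictly larger at the middle point than at the other two. So the three points are distinct, and $\hat t<T$. Moreover $v>\Psi$ at the middle point, for otherwise $v\ge\Psi$ would make $\Psi(\hat t,\cdot)$ violate $\mathrm Q(\hat t)$. These strict inequalities persist for large $j$. By the assumption on $I(T)$, the function $W$ is strictly decreasing in $x$ near $x_-$ and strictly increasing near $x_+$. Thus $x_1>x_-$ and $x_2<x_+$, and all three points are interior.

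Let $p_i:=K(\xi-x_i)$ for $i=0,1,2$. For $i=1,2$, let $a_i:=2j(t_0-t_i)$ and $m_i:=\partial_im(w_1,w_2)$. The point $(t_i,x_i)$ minimizes $w_i$ locally, so the supersolution property gives
\begin{equation}\label{eq:outer}
a_i+\cH(t_i,p_i,-K)\le0,\qquad i=1,2.
\end{equation}
Put $\Delta:=\partial_\xi\Phi=p_0-m_1p_1-m_2p_2$. If $\xi$ is the right endpoint of $I(t_0)$, then $\Delta\ge0$, and we set $\xi(t):=\xi+\bar\mu(t-t_0)$. Otherwise $\Delta\le0$, and we set $\xi(t):=\xi$. In both cases $\xi(t)\in I(t)$ for $t$ near $t_0$, and $\xi'\Delta=\bar\mu\Delta^+$.

Replace $(t_0,x_0,\xi)$ in $\Phi$ by $(t,x,\xi(t))$. The result has the form $v-\varphi$ with $\varphi$ smooth, and it has a local maximum at $(t_0,x_0)$. At that point
\[
\varphi_t=\sum_{i=1}^2m_ia_i-\bar\mu\Delta^+-\frac{\e}{(t_0-t_*)^2},\qquad\varphi_x=p_0,\qquad\varphi_{xx}=-K .
\]
Since $K>0$ and $v>\Psi$, the subsolution property gives $\varphi_t+\cH(t_0,p_0,-K)\ge0$. Convexity, monotonicity and the Lipschitz bound of $\cH$ in $p$ give
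\[
\cH(t_0,p_0,-K)\le\sum_{i=1}^2m_i\cH(t_0,p_i,-K)+\bar\mu\Delta^+ .
\]
Combining these facts with \eqref{eq:outer} and \eqref{eq:Ht}, we obtain
\[
\frac{\e}{T^2}\le\sum_{i=1}^2m_i\big[\cH(t_0,p_i,-K)-\cH(t_i,p_i,-K)\big]\longrightarrow0,
\]
a contradiction.
\end{proof}

We prove the regularity in $x$ by induction on $n$. Write
\[
P^n:=-U^n_x,\qquad\hat\zeta(t,p):=\Big(\frac{p^+}{\gamma c(t)}\Big)^{1/(\gamma-1)} .
\]

\medskip\noindent\emph{The obstacle.} Let $n\ge1$ and $x>0$, and assume the regularity for $U^{n-1}$. By strict concavity, the maximizer $\zeta^n(t,x)$ in the definition of $\Psi^n$ is unique, and hence continuous. It is smaller than $x$. Indeed, replacing $\zeta=x$ by $x-\e$ saves $\gamma c(t)x^{\gamma-1}\e+o(\e)$, while $U^{n-1}(t,\e)\ge-C\e^\gamma$.

The concave function $\Psi^n(t,\cdot)$ is touched from below at $x$ by the differentiable function $U^{n-1}(t,\cdot-\zeta)-c(t)\zeta^\gamma$, where $\zeta=\zeta^n(t,x)$. So it is differentiable at $x$. Together with the first-order condition, this gives
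\begin{equation}\label{eq:foc}
-\Psi^n_x(t,x)=P^{n-1}(t,\tilde x),\qquad\zeta^n(t,x)=\hat\zeta\big(t,P^{n-1}(t,\tilde x)\big),\qquad\tilde x:=x-\zeta^n(t,x).
\end{equation}
Thus $x=\tilde x+\hat\zeta(t,P^{n-1}(t,\tilde x))$, and the last term is nondecreasing in $\tilde x$. It follows that $\tilde x$ and $\zeta^n$ are both nondecreasing and $1$-Lipschitz in $x$. When $(t,x)$ ranges over a compact subset of $[0,T]\times(0,\infty)$, so does $(t,\tilde x)$. By \eqref{eq:foc}, $\Psi^n_x$ is locally Lipschitz in $x$, uniformly in $t$.

\medskip\noindent\emph{The value function.} Let $n\ge0$, and let $D\subset(0,\infty)$ be a compact interval. Choose
\[
0<x_-<\xi_-<\min D,\qquad\max D<\xi_+<x_+-\bar\mu T .
\]
For large $K$, adding $\frac K2x^2$ makes $G_n(T,\cdot)$ convex on $[x_-,x_+]$, and also each $\Psi^n(t,\cdot)$ if $n\ge1$. So Lemma \ref{lem:three} applies to $U^n$ for all large $K$. Given $x_1<x_2$ in $D$, take
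\[
\xi:=\frac{x_1+x_2}2+\frac{U^n(t,x_2)-U^n(t,x_1)}{K(x_2-x_1)} .
\]
For large $K$, all such $\xi$ lie in $[\xi_-,\xi_+]$. The function $U^n(t,x)+\frac K2(x-\xi)^2$ takes equal values at $x_1$ and $x_2$, so by quasiconvexity it lies below its chord between them. Hence $U^n(t,x)+\frac K2x^2$ is convex on $D$. As $U^n(t,\cdot)$ is concave, it has a $K$-Lipschitz derivative in the interior of $D$. Since $D$ is arbitrary, this completes the induction. Joint continuity of $U^n_x$ follows from concavity and the continuity of $U^n$.

A function whose weak derivatives $v_t,v_x,v_{xx}$ are locally bounded has a parabolic second-order Taylor expansion almost everywhere \cite{CFKS}. Hence $U^n$ satisfies \eqref{eq:E} almost everywhere.

Finally, where $U^n=\Psi^n$, the nonnegative function $U^n-\Psi^n$ has zero $x$-derivative. With \eqref{eq:foc} and $\eta^{n,*}(t,y)=e^{rt}\zeta^n(t,e^{-rt}y)$, this gives \eqref{eq:fit}. \qed

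\subsection{Comparison principle}\label{app:cmp}
\begin{lemma}\label{lem:cmp}
Let $v,w$ be continuous on $[t_*,T]\times[x_-,x_+]\subset[0,T]\times[0,\infty)$. Suppose that $v$ is a viscosity subsolution and $w$ a viscosity supersolution of \eqref{eq:E} in the interior, with $\Psi$ continuous or $\Psi=-\infty$. If $v\le w$ for $t=T$ and for $x=x_\pm$, then $v\le w$ on the rectangle.
\end{lemma}

\begin{proof}
Put $w_\e:=w+\e\psi+\e/(t-t_*)$, with $\psi$ from \eqref{eq:psi}. Suppose that $\max(v-w_\e)>0$, and maximize
\[
v(t,x)-w_\e(t',x')-\tfrac j2\big(|t-t'|^2+|x-x'|^2\big).
\]
We apply the theorem on sums \cite[Lemma 3.1 and Theorem 3.2]{CIL} in the two variables $(t,x)$. As $j\to\infty$ along a subsequence, the penalty tends to zero, and the maximizers tend to an interior point where $v>w_\e\ge\Psi$. Put $a:=j(t-t')$ and $p:=j(x-x')$. There are $q\le q'$ such that $(a,p,q)$ is in the closed parabolic superjet of $v$ at $(t,x)$, and $(a,p,q')$ is in the closed parabolic subjet of $w_\e$ at $(t',x')$.

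The supersolution property gives $q'<0$ and $a+\cH(t',p,q')\le-\e$. So $q<0$, and for large $j$ the subsolution property gives $a+\cH(t,p,q)\ge0$. By \eqref{eq:Ht}, $\e\le C(1+|p|)|t-t'|\to0$, a contradiction. Now let $\e\downarrow0$.
\end{proof}

\section{Proof of Theorem \ref{thm:timing}}
\noindent\emph{Part 1.} If $\lambda\le0$, postponing every bonus to $T$ does not increase $\Pi$. Splitting $\bar X_T$ optimally then gives
\[
U^n(t,x)=\sup\Big\{\EE\Big[\int_t^Tf+G_n(T,\bar X_T)\Big]:\ \bar X\ge0\Big\},
\]
which is the first assertion.

Let $\lambda<0$ and $t<T$. Setting aside $\zeta$ for a bonus at $T$ shows that $U^n(t,x)\ge U^{n-1}(t,x-\zeta)-c(T)\zeta^\gamma$. If $\zeta=\zeta^n(t,x)>0$, the right side exceeds $\Psi^n(t,x)$. Hence $\cB^n=\emptyset$.

Consider a control with all $\tau_i<T$. If some bonus is positive with positive probability, postponing the bonuses to $T$ is strictly better. Otherwise $\EE X_T\ge x>0$, and it is strictly better to pay part of $X_T$ as a bonus at $T$. By Lemma \ref{lem:basic}, the control is not optimal in either case.

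\medskip\noindent\emph{Part 2.} Let $\lambda>0$. For $p\ge0$, put
\[
\mathcal Tv(t,p):=\max_{x\ge0}\{v(t,x)+px\},\qquad\phi(t,p):=\max_{\zeta\ge0}\{p\zeta-c(t)\zeta^\gamma\}.
\]
Then $\mathcal T\Psi^n=\mathcal TU^{n-1}+\phi$, and $\mathcal TU^{n-1}$ is nonincreasing in $t$. Since $-\phi_t=\lambda c\,\hat\zeta^{\,\gamma}$, there is $\bar p>0$ such that $-\phi_t\ge\rho\bar a$ for all $t$ and all $p\ge\bar p$. For such $p$, use \eqref{eq:dpp} with $\theta=T$, together with $\EE\bar X_{\tau_1}\ge x$. This gives
\[
J+px\le\EE\big[\rho\bar a(\tau_1-t)+\mathcal T\Psi^n(\tau_1,p)\big]\le\mathcal T\Psi^n(t,p).
\]
Thus $\mathcal TU^n=\mathcal TU^{n-1}+\phi=\dots=\mathcal TU^0+n\phi$ for $p\ge\bar p$.

Let $\Theta(t,x):=\max_{0\le\zeta\le x/n}\{U^0(t,x-n\zeta)-nc(t)\zeta^\gamma\}$. This function is concave in $x$ and vanishes at $x=0$. It satisfies $\Theta\le\Psi^n\le U^n$ and $\mathcal T\Theta=\mathcal TU^0+n\phi$. If $-p$ is a supergradient of $\Theta(t,\cdot)$ at $x$, then
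\[
p\ge-\Theta(t,x)/x\ge A_n(t)x^{\gamma-1}-\bar a/x .
\]
The right side is at least $\bar p$ for $x\ge Cn$, with $C$ independent of $n$ and $t$. For these $x$,
\[
U^n(t,x)\le\mathcal TU^n(t,p)-px=\mathcal T\Theta(t,p)-px=\Theta(t,x).
\]
So $U^n=\Psi^n=\Theta$ there. Also $P^n\ge-U^n/x\ge\bar p$, so the bonus is positive by \eqref{eq:fit}.

\medskip\noindent\emph{Part 3.} Start from a small $x$, and use $Z=\bar z$ until $X$ leaves $(0,2x)$, with no bonuses. By Brownian scaling the expected output is at least $x^2/C$, while the cost is at most $Cx^\gamma$. As $\gamma>2$, we get
\begin{equation}\label{eq:pos}
U^{n-1}(t,x)\ge U^0(t,x)>0\qquad\text{for all small }x>0 .
\end{equation}
By concavity, $P^{n-1}(t,\cdot)<0$ near zero, and \eqref{eq:foc} gives $\zeta^n=0$ there. \qed

\section{Proof of Theorem \ref{thm:many}}
We first find the leading term of the principal's loss. We then use Lemma \ref{lem:three} to pass from this estimate to the exact equality $U^N=\Psi^N$. Put
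\[
L^n:=\bar U-U^n,\qquad\ell_n:=\sqrt{\log n},\qquad\Sigma(t):=\bar z^2\int_t^T\varsigma(s)^2\dd s,
\]
and let $\beta(t):=e^{-rt}b(t)=\sqrt{2(\gamma-1)\Sigma(t)}$. The loss $L^n$ is convex in $x$, and
\[
L^n(t,x)=\inf\EE[\mathcal E_t+\Pi],\qquad\mathcal E_t:=\int_t^T\rho e^{-\rho s}\big(\bar a-\hat a(Z_s)\big)\dd s .
\]

\subsection{Estimates on the loss}
\begin{lemma}\label{lem:effort}
For each $\e>0$ there are $\e'>0$ and $n_0$ with the following property. For $n\ge n_0$, for every admissible control (with any number of bonuses), and for every time $s$,
\[
\EE[\mathcal E_s\mid\cF_s]\ge n^{1-\gamma+\e'}\qquad\text{on }\{X_s\le(\beta(s)-\e)\ell_n\}.
\]
\end{lemma}

\begin{proof}
We may assume that $\beta(s)\ge\e$, so $\Sigma(s)$ is bounded below. Choose $\nu\in(0,1)$ with $1-\e/\beta(0)\le\nu^2$. Then $\beta(s)-\e\le\nu^2\beta(s)$. We work on the event in the statement.

Since $X\ge0$, the martingale $M:=\int_s^\cdot\varsigma Z\dd B$ satisfies $M\ge-\nu^2\beta(s)\ell_n-\bar\mu T$. On an enlarged space, write $M=\tilde B_{\langle M\rangle}$, where $\tilde B$ is a Brownian motion independent of $\cF_s$. Let $E$ be the event that $\tilde B$ reaches $-\nu^2\beta(s)\ell_n-\bar\mu T-1$ by time $\nu^3\Sigma(s)$. The reflection principle gives $\PP(E)=n^{-\nu(\gamma-1)+o(1)}$, uniformly in $s$. On $E$,
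\[
\nu^3\Sigma(s)\ge\langle M\rangle_T\ge\nu^2\Sigma(s)-(r\sigma\bar z)^2\,\mathrm{Leb}\{s'\in[s,T]:Z_{s'}<\nu\bar z\}.
\]
So this set of times has measure bounded below. As $\hat a(\nu\bar z)<\bar a$, we get $\mathcal E_s\ge1/C$ on $E$. Any $\e'\in(0,(1-\nu)(\gamma-1))$ will do.
\end{proof}

\begin{lemma}\label{lem:asym}
Let $t\in[0,T]$ and $\vartheta\ge0$ satisfy $\vartheta\beta(t)<1$. As $n\to\infty$, $t'\to t$ and $\ell_n/x\to\vartheta$,
\[
n^{\gamma-1}x^{-\gamma}L^n(t',x)\longrightarrow\Omega^\gamma,\qquad\Omega:=\omega(t)+\vartheta\int_t^T\omega'(s)\beta(s)\dd s .
\]
\end{lemma}

\begin{proof}
Note that $x\to\infty$.

\smallskip\noindent\emph{Upper bound.} Fix $\e>0$ so small that $\chi:=\vartheta\beta+2\e$ satisfies $\chi(t)<1$. Let $s_j:=t'+j(T-t')/m$ for $0\le j\le m$. Put $d_0:=1-\chi(s_0)$ and $d_j:=\chi(s_{j-1})-\chi(s_j)$. These numbers are nonnegative and sum to $1-2\e$. Summation by parts gives
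\[
\Omega':=\sum_{j=0}^m\omega(s_j)d_j=(1-2\e)\omega(t')+\vartheta\sum_{j=1}^m\big(\omega(s_j)-\omega(s_{j-1})\big)\beta(s_{j-1}).
\]
Fix $m$ so large that $\Omega'\le\Omega+\e$ for $t'$ near $t$.

Let $M:=\bar z\int_{t'}^\cdot\varsigma\dd B$ on $[t',T]$, and let $\theta$ be the time at which $M$ first reaches $-\e x$, with $\theta=\infty$ if it never does. Use $Z=\bar z$ until $X$ hits zero, and $Z=0$ afterwards. At each date $s_j<\theta$, deliver $xd_j$ in
\[
\big\lceil(1-2\e)n\,\omega(s_j)d_j/\Omega'\big\rceil
\]
equal bonuses. For large $n$, at least $\e n$ bonuses are left. Divide the remaining balance equally among them at $T$. If $\lambda\le0$, then postpone all these bonuses to $T$, keeping the same process $Z$. In either case a bonus $\zeta$ scheduled for $s_j$ costs $(\omega(s_j)\zeta)^\gamma$.

For large $n$ and $s\le\theta\wedge T$, the balance is at least $x\chi(s)-\e x>\beta(s)\ell_n$. On $\{\theta<T\}$, the conditional probability that it later hits zero before $T$ is therefore at most
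\[
\exp\big(-\beta(\theta)^2\ell_n^2/(2\Sigma(\theta))\big)=n^{1-\gamma}.
\]
Hence $\EE\mathcal E_{t'}\le\bar an^{1-\gamma}$. The scheduled bonuses cost at most $((1-2\e)n)^{1-\gamma}(x\Omega')^\gamma$. The remaining balance is at most $x(2\e+\one_{\{\theta\le T\}})+\bar\mu T+\max|M|$, and $\PP(\theta\le T)\to0$. So its expected cost is at most $c(T)(\e n)^{1-\gamma}x^\gamma((2\e)^\gamma+o(1))$. Altogether,
\[
\limsup n^{\gamma-1}x^{-\gamma}L^n(t',x)\le(1-2\e)^{1-\gamma}(\Omega+\e)^\gamma+2^\gamma c(T)\e .
\]
Now let $\e\downarrow0$.

\smallskip\noindent\emph{Lower bound.} For any control, put $\Upsilon:=\sum_i\omega(\tau_i)\zeta_i+\omega(T)X_T$. H\"older's and Jensen's inequalities give the first bound below. Integration by parts and $\mu\ge0$ give the second:
\[
\EE\Pi\ge\big(n+(1+k)^{1/(\gamma-1)}\big)^{1-\gamma}(\EE\Upsilon)^\gamma,\qquad
\EE\Upsilon\ge\omega(t')x+\int_{t'}^T\omega'(s)\,\EE X_s\dd s .
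\]
This suffices if $\vartheta=0$. If $\vartheta>0$, the upper bound lets us restrict to controls with loss $O(n^{1-\gamma}\ell_n^\gamma)$. For these, Lemma \ref{lem:effort} gives $\PP(X_s\le(\beta(s)-\e)\ell_n)\to0$ for each $s>t$ and $\e>0$. Thus $\liminf\EE X_s/x\ge\vartheta\beta(s)$, and Fatou's lemma concludes the proof.
\end{proof}

\begin{lemma}\label{lem:remove}
There is $C$ such that $U^n-U^{n-1}\le CL^n/n$ for all $n\ge2$.
\end{lemma}

\begin{proof}
Take a control with $n$ bonuses, and let $j:=\lfloor n/2\rfloor$. Some $i\le j$ has $\EE\zeta_i^\gamma\le C\,\EE\Pi/j$. Cancel this bonus and add $\zeta_i/j$ to each of the last $j$ bonuses. The new control is admissible and has the same $Z$. By Minkowski's inequality, $(\EE\Pi)^{1/\gamma}$ increases by at most
\[
(Cj^{1-\gamma}\EE\zeta_i^\gamma)^{1/\gamma}\le C(\EE\Pi)^{1/\gamma}/n .
\]
Hence $L^{n-1}\le(1+C/n)L^n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:many}.1}
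Since $e^{-rT}\le e^{-rt}\le1$, it suffices to prove both implications with $(x,\beta)$ in place of $(y,b)$.

Let $x\le(\beta(t)-\e)\ell_N$. Lemmas \ref{lem:effort} and \ref{lem:asym} give, for large $N$ and uniformly in $t$,
\[
L^{N-1}(t,x)\ge N^{1-\gamma+\e'}>L^{N-1}(t,2\beta(0)\ell_N).
\]
By convexity, $P^{N-1}(t,\cdot)<0$ on $(0,x]$. Then \eqref{eq:foc} gives $\zeta^N(t,x)=0$. This proves the second implication.

Suppose that the first implication fails, along a sequence $N\to\infty$, at points $(t_N,x_N)$ with $x_N\ge(\beta(t_N)+\e)\ell_N$. Passing to a subsequence, let $t_N\to t_\infty$ and $\ell_N/x_N\to\vartheta$. Then $\vartheta\beta(t_\infty)<1$. Fix $d>0$ with $\vartheta\beta(t_\infty)<1-7d$, and put
\[
\kappa:=x_N/N,\qquad D_i:=[(1-id)x_N,(1+id)x_N].
\]
Below, $N$ is large, $t$ ranges over $[t_N,T]$, and constants do not depend on $N$.

\medskip\noindent\emph{Step 1: first derivatives.} Let
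\[
\mathcal C(t,\alpha):=\Big(\omega(t)\alpha+\vartheta\int_t^T\omega'(s)\beta(s)\dd s\Big)^\gamma .
\]
By Lemma \ref{lem:asym} and compactness,
\begin{equation}\label{eq:conv}
n^{\gamma-1}x_N^{-\gamma}L^n(t,\alpha x_N)-\mathcal C(t,\alpha)\longrightarrow0,
\end{equation}
uniformly in $t$, in $|\alpha-1|\le7d$ and in $N/2\le n\le N$. Since $U^{N-1}\le\Psi^N\le U^N$, the same holds with $\bar U-\Psi^N$ in place of $L^N$. By convexity, the $\alpha$-derivatives converge as well, uniformly for $|\alpha-1|\le6d$. Hence, for some $C_1$,
\[
P^n(t,x)\in\mathcal P:=[\kappa^{\gamma-1}/C_1,\ C_1\kappa^{\gamma-1}]\qquad(x\in D_6,\ N/2\le n\le N).
\]
There is $C_0$ such that, for $p\in\mathcal P$,
\begin{equation}\label{eq:zeta}
\kappa/C_0\le\hat\zeta(t,p)\le C_0\kappa,\qquad\kappa^{2-\gamma}/C_0\le\hat\zeta_p(t,p)\le C_0\kappa^{2-\gamma}.
\end{equation}
Let $N/2\le n-1<N$, and let $x\in D_i$ with $i\le5$. By \eqref{eq:foc},
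\[
\zeta^n(t,x)\le\hat\zeta(t,P^{n-1}(t,x))\le C_0\kappa<dx_N .
\]
So the state $\tilde x$ after the bonus lies in $D_{i+1}$.

\medskip\noindent\emph{Step 2: second derivatives.} We show that
\begin{equation}\label{eq:K}
P^{N-1}(t,\cdot)\text{ is $K_N$-Lipschitz on }D_3,\quad\text{with }K_N\le C\kappa^{\gamma-2}/N .
\end{equation}
Let $\Gamma:=\kappa^{2-\gamma}/C_2$. By \eqref{eq:zeta}, we can fix $C_2$ so large that
\[
\pi(t,p):=\hat\zeta(t,p)-\Gamma p
\]
is nonnegative and nondecreasing in $p\in\mathcal P$. Both $\pi$ and $\Gamma p$ then lie in $[0,C_0\kappa]$. Put $j_N:=\lfloor\frac N4\min\{1,d/C_0\}\rfloor$ and $m:=N-1-j_N\ge N/2$. For $0\le j\le j_N$, define
\[
\Xi_j(t,x):=x-j\Gamma P^{m+j}(t,x),\qquad I_j(t):=[(1-4d)x_N+jC_0\kappa,\ (1+3d)x_N+\bar\mu t].
\]
Note that $j\Gamma\max\mathcal P\le jC_0\kappa\le dx_N/4$, and that $\bar\mu T\le dx_N/4$. We claim that there are no $t$, no $\xi\in I_j(t)$ and no $x<x'$ in $D_6$ with
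\begin{equation}\label{eq:cross}
\Xi_j(t,x)>\xi>\Xi_j(t,x').
\end{equation}

This is clear for $j=0$. Let $j\ge1$, and assume the claim for $j-1$. The inequalities \eqref{eq:cross} force $\xi<x<x'<\xi+dx_N/4$, so $x,x'\in D_4$. With $K:=1/(j\Gamma)$, the $x$-derivative of $U^{m+j}+\frac K2(x-\xi)^2$ is $K(\Xi_j-\xi)$. The claim is therefore exactly property $\mathrm Q(t)$ for $U^{m+j}(t,\cdot)$ on $D_5$, with the intervals $I_j(t)$.

We apply Lemma \ref{lem:three} with $L=\max\mathcal P$. Its condition on the intervals holds because $I_j(T)\subset D_4$ and $L/K\le dx_N/4$. Since $U^{m+j}=\Psi^{m+j}$ at time $T$, it remains to verify $\mathrm Q(t)$ for $\Psi^{m+j}(t,\cdot)$. For $x\in D_5$, put $p:=-\Psi^{m+j}_x(t,x)$. By \eqref{eq:foc},
\[
x-j\Gamma p=\Xi_{j-1}(t,\tilde x)+\pi(t,p).
\]
If $\mathrm Q(t)$ failed, there would be $x<x'$ in $D_5$ and $\xi\in I_j(t)$ with $x-j\Gamma p>\xi>x'-j\Gamma p'$. Here $p\le p'$, and $\tilde x\le\tilde x'$ lie in $D_6$. It would follow that
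\[
\Xi_{j-1}(t,\tilde x)>\xi-\pi(t,p)\ge\xi-\pi(t,p')>\Xi_{j-1}(t,\tilde x').
\]
As $\xi-\pi(t,p)\in I_{j-1}(t)$, this contradicts the claim for $j-1$. The claim is proved.

For $j=j_N$, the function $\Xi_j(t,\cdot)$ maps $D_3$ into $I_j(t)$. By the claim, it is nondecreasing on $D_3$. Since $P^{N-1}(t,\cdot)$ is also nondecreasing, \eqref{eq:K} holds with $K_N=1/(j_N\Gamma)$.

\medskip\noindent\emph{Step 3: the obstacle is a strict supersolution.} Write $\Psi:=\Psi^N$ and $U:=U^{N-1}$. On $[t_N,T]\times D_2$, the function $\Psi$ is Lipschitz and $\Psi_x$ is Lipschitz in $x$. For fixed $t$, the map $x\mapsto\tilde x$ has the Lipschitz inverse $\tilde x\mapsto\tilde x+\hat\zeta(t,P^{N-1}(t,\tilde x))$. By Fubini's theorem, a property that holds for almost every $(t,\tilde x)$ thus holds for almost every $(t,x)$.

With $\zeta=\zeta^N(t,x)$, we have $\Psi(s,x)\ge U(s,\tilde x)-c(s)\zeta^\gamma$ for all $s$, with equality at $s=t$. Together with \eqref{eq:foc}, this gives almost everywhere
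\[
\Psi_t=U_t-\lambda c\,\zeta^\gamma,\qquad\Psi_x=U_x,\qquad\Psi_{xx}=\frac{U_{xx}}{1-\hat\zeta_pU_{xx}},
\]
where the derivatives of $U$ are taken at $(t,\tilde x)$. By \eqref{eq:K}, $-K_N\le\Psi_{xx}\le U_{xx}+\hat\zeta_pK_N^2$. By \eqref{eq:zeta}, $\hat\zeta_pK_N^2\le C\kappa^{\gamma-2}/N^2=C\kappa^\gamma/x_N^2$. We also know that $U_t+\cH(t,U_x,U_{xx})\le0$ almost everywhere. Since $\lambda>0$ and $x_N\to\infty$, we conclude that
\begin{equation}\label{eq:strict}
\Psi_t+\cH(t,\Psi_x,\Psi_{xx})\le-\lambda c\,\zeta^\gamma+C\kappa^\gamma/x_N^2\le-\kappa^\gamma/C
\end{equation}
almost everywhere on $[t_N,T]\times D_2$.

\medskip\noindent\emph{Step 4: a majorant that is affine in $x$.} Let $p_N:=-\Psi_x(t_N,x_N)>0$ and $K':=\frac12(r\sigma\bar z)^2K_N$. Define
\[
S(t,x):=\Psi(t_N,x_N)-p_N(x-x_N)-\int_{t_N}^t\cH(s,-p_N,0)\dd s+K'(t-t_N).
\]
We claim that $S\ge\Psi$ on $[t_N,T]\times D_1$. Let $z(s)$ be a measurable maximizer in $\cH(s,-p_N,0)$, and evaluate $f$ and $\mu$ at $(s,z(s))$. By \eqref{eq:strict}, $\Psi_t+f+\mu\Psi_x\le K'$ almost everywhere. Integrate this along the curves of speed $\mu$. Those that end in $D_1$ stay in $D_2$. By Fubini's theorem and continuity,
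\[
\Psi(t,x)\le\Psi\Big(t_N,x-\int_{t_N}^t\mu\Big)-\int_{t_N}^tf+K'(t-t_N).
\]
Bounding the concave function $\Psi(t_N,\cdot)$ by its tangent at $x_N$ proves the claim.

On the two sides of the rectangle there is a gap. Since $\cH(s,-p_N,0)\le-\bar U'(s)$,
\[
(S-\Psi)(t,x)\ge(\bar U-\Psi)(t,x)-(\bar U-\Psi)(t_N,x_N)-p_N(x-x_N).
\]
At $x=(1\pm d)x_N$, Step 1 shows that the right side equals
\[
N\kappa^\gamma\big[\mathcal C(t,1\pm d)-\mathcal C(t_N,1)\mp d\,\mathcal C_\alpha(t_N,1)+o(1)\big].
\]
The function $\mathcal C$ is strictly convex in $\alpha$. It is nondecreasing in $t$, because $\partial_t\mathcal C^{1/\gamma}=\omega'(t)(\alpha-\vartheta\beta(t))\ge0$. Hence
\begin{equation}\label{eq:gap}
S-\Psi\ge N\kappa^\gamma/C\qquad\text{for }x=(1\pm d)x_N .
\end{equation}

\medskip\noindent\emph{Step 5: comparison.} By Lemma \ref{lem:remove} and \eqref{eq:conv}, we have $U^N-\Psi\le U^N-U^{N-1}\le C\kappa^\gamma$ on $[t_N,T]\times D_1$. By \eqref{eq:gap}, we can fix $C_3$ so that
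\[
w:=\Big(1-\frac{C_3}N\Big)\Psi+\frac{C_3}NS
\]
dominates $U^N$ on the two sides of this rectangle. The function $w$ is concave in $x$, and $w\ge\Psi$. In particular, $w\ge U^N$ at $t=T$. By \eqref{eq:strict} and the convexity of $\cH$, almost everywhere,
\[
w_t+\cH(t,w_x,w_{xx})\le-\frac{\kappa^\gamma}{2C}+\frac{C_3K'}N\le0,
\]
because $K'/N\le C\kappa^\gamma/x_N^2$.

This inequality also holds in the viscosity sense. Indeed, $w_t,w_x,w_{xx}$ are bounded, and $\cH$ is convex in $(p,q)$ and continuous in $t$. So mollifications of $w$ satisfy the inequality with an error tending to zero, and they converge locally uniformly. Thus $w$ is a supersolution of \eqref{eq:E}, and Lemma \ref{lem:cmp} gives
\[
U^N(t_N,x_N)\le w(t_N,x_N)=\Psi^N(t_N,x_N).
\]
Also $\zeta^N(t_N,x_N)\ge\kappa/C_0>0$. So a positive bonus is paid at $(t_N,x_N)$, contrary to the choice of these points. \qed

\subsection{Proof of Theorems \ref{thm:many}.2 and \ref{thm:many}.3}
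A maximizer $y_N$ exists by \eqref{eq:bounds}. Put $\beta_0:=\beta(0)=b(0)$, $\alpha_N:=y_N/\ell_N$ and
\[
F_N(\alpha):=N^{\gamma-1}\ell_N^{-\gamma}L^N(0,\alpha\ell_N),\qquad F(\alpha):=\Big(\omega(0)\alpha+\int_0^T\omega'(s)\beta(s)\dd s\Big)^\gamma .
\]
The functions $F_N$ are convex. By Lemma \ref{lem:effort}, they tend to infinity uniformly on $[0,\beta_0-\e]$. By Lemma \ref{lem:asym}, they tend to the strictly increasing function $F$ on $(\beta_0,\infty)$. Hence $\alpha_N\to\beta_0$. In particular $y_N>u(R)$ for large $N$, so $V^N_y(0,y_N)=0$. By \eqref{eq:fit}, $(0,y_N)\notin\cB^N$.

By minimality, $\limsup F_N(\alpha_N)\le F(\beta_0+\e)$. Extending to the left the chord of $F_N$ over $[\beta_0+\e,\beta_0+2\e]$ gives
\[
\liminf F_N(\alpha_N)\ge2F(\beta_0+\e)-F(\beta_0+2\e).
\]
Letting $\e\downarrow0$, we get $F_N(\alpha_N)\to F(\beta_0)$. If $\lambda>0$, then $\omega(s)=(1+k)^{1/\gamma}e^{(r-\rho/\gamma)s}$. Otherwise $\omega$ is the constant $(1+k)^{1/\gamma}e^{(r-\rho/\gamma)T}$. In both cases $F(\beta_0)=(1+k)\Lambda^\gamma$. \qed

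\section{Proof of Propositions \ref{prop:sharp} and \ref{prop:disc}}
Let $z_0:=h'(0)>0$. Since $h(a)\ge z_0a$, there is $p_1>0$, independent of $\sigma$, with $f\le p_1\mu$. Thus $\cH(t,-p,q)=0$ for $p\ge p_1$ and $q\le0$. For $p\ge p_1$, every control satisfies
\[
J+px=\EE\Big[\int_t^T(f-p\mu)+p\bar X_T-\Pi\Big]\le\max_{x'\ge0}\{G_n(t,x')+px'\}.
\]
Choose $\bar x_n$, independent of $\sigma$, so that $-\partial_xG_n\ge p_1$ for $x\ge\bar x_n$. Taking $p=-\partial_xG_n(t,x)$ gives
\begin{equation}\label{eq:large}
U^n=G_n\qquad\text{on }[0,T]\times[\bar x_n,\infty).
\end{equation}

\subsection{Proof of Proposition \ref{prop:sharp}.1}
Let $s(t):=\bar x_N+1/(T-t)$. Define $v:=U^N$ for $x\le s(t)$, and continue $v(t,\cdot)$ along its tangent line for $x>s(t)$. Then $v$ is continuous on $[0,T]\times[0,\infty)$, has polynomial growth, and has the boundary and terminal values of $U^N$. Also $v\ge U^N\ge\Psi^N$, and $v\ne U^N$.

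For $x>\bar x_N$, the function $v$ is $C^1$ and concave in $x$, with $v_x\le-p_1$. It satisfies $v_t\le0$ there, since $\partial_tG_N\le0$ and, for $x>s(t)$,
\[
v_t=\partial_tG_N+(x-s(t))\big(\partial_{tx}G_N+s'(t)\,\partial_{xx}G_N\big)\le0 .
\]
Here the derivatives of $G_N$ are taken at $(t,s(t))$. So $v$ is a supersolution.

A test function that touches $v$ from above at a point with $x\le s(t)$ also touches $U^N$ from above. At a point with $x>s(t)$, it has $\varphi_{xx}\ge0$. So $v$ is a subsolution, and $(U^0,\dots,U^{N-1},v)$ is a second solution. \qed

\subsection{Proof of Proposition \ref{prop:sharp}.2}
Write $G(x):=G_0(t,x)=-e^{\lambda T}x^\gamma$. Fix $t_0\in(0,T)$, and let
\[
x_0:=\sup\{x:U^0(t_0,x)>G(x)\}.
\]
By \eqref{eq:pos} and \eqref{eq:large}, $0<x_0<\infty$. By monotonicity in time, $U^0=G$ on $[t_0,T]\times[x_0,\infty)$. For $z\in[z_0,\bar z]$, put
\[
F^z(t,x):=f(t,z)+\mu(t,z)G'(x)+\tfrac12\varsigma(t)^2z^2G''(x).
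\]
As $\gamma>2$, we have $\partial_xF^z<0$.

We claim that $F^z(t,x_0)<0$ for all $t\in[t_0,T]$ and $z\in[z_0,\bar z]$. Suppose that this fails at $(t,z)$, and take a short interval $[t_1,t_1+2\e]\subset[t_0,T]$ containing $t$. There is $c_1>0$ such that, on this interval and for $|x-x_0|\le x_0/2$,
\[
F^z(s,x)\ge-c_1(x-x_0)-C\e-C(x-x_0)^2 .
\]
Start from $(t_1,x_0)$. Use $Z=z$ on the first half of the interval, and on the second half only if $X_{t_1+\e}<x_0$. Use $Z=0$ at all other times, and also once $|X-x_0|$ reaches $x_0/2$. The last event has probability $O(e^{-1/(C\e)})$.

On the first half, $\EE[X_s-x_0]=O(\e)$. On the second half, $\EE[(X_s-x_0)\one_{\{Z_s=z\}}]\le-\sqrt\e/C$. It\^o's formula therefore gives
\[
J-G(x_0)=\EE\int F^z(s,X_s)\one_{\{Z_s=z\}}\dd s\ge\e^{3/2}/C-C\e^2>0 .
\]
This contradicts $U^0(t_1,x_0)=G(x_0)$ and proves the claim. Since $\hat a(z)=0$ for $z\le z_0$, it follows that $\cH$ vanishes in a neighbourhood of $(t,G'(x_0),G''(x_0))$, for each $t\in[t_0,T]$.

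Next, let $\e$ be small and $|x'-x_0|\le\e$. Then $G(x)+\e(x-x')^2$ is a supersolution on $[T-\e^4,T]\times[x'-\e,x'+\e]$. By \eqref{eq:bounds}, it dominates $U^0$ on the two sides. Lemma \ref{lem:cmp} shows that $U^0=G$ in a neighbourhood of $(T,x_0)$.

Suppose now that $U^0$ is $C^{1,2}$. At each point $(t,x_0)$ with $t_0\le t<T$, we have $U^0_x=G'$ and $U^0_{xx}=G''<0$. Near such a point, \eqref{eq:E} reduces to $U^0_t=0$. By compactness and the previous paragraph, $U^0=G$ on $[t_0,T]\times[x_0-\e',x_0]$ for some $\e'>0$. This contradicts the definition of $x_0$. \qed

\subsection{Proof of Proposition \ref{prop:disc}}
As $\gamma<2$, the function $-\partial_{xx}G_0$ has a positive lower bound on $(0,\bar x_0]$. So for large $\sigma$ we have $\cH(t,\partial_xG_0,\partial_{xx}G_0)=0$ for all $x>0$. By uniqueness, $U^0=G_0$.

On the other hand, $G_n$ and its derivatives tend to zero at $(T,1)$ as $n\to\infty$, while $\cH(T,0,0)>0$. So for large $n$, the function $G_n$ is not a supersolution near $(T,1)$. Hence there is a least $n\ge1$ such that $U^n$ differs from $G_n$ on every strip $[T-\e,T]\times[0,\infty)$.

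For $t$ near $T$ we have $U^{n-1}=G_{n-1}$. Since $\lambda>0$, this gives $\Psi^n=G_n$ and $\zeta^n>0$. At these times, a positive bonus is paid exactly where $U^n=G_n$. By \eqref{eq:large}, this includes all large $x$.

It also includes all small $x$. Indeed, $\partial_{xx}G_n\to-\infty$ as $x\downarrow0$. For small $x_0>0$, the function $G_n+((x-x_0)^+)^3$ is therefore concave on $(0,2x_0)$, and $\cH$ vanishes at its derivatives. It is thus a supersolution there. By \eqref{eq:bounds}, it dominates $U^n$ at $x=2x_0$ when $t$ is near $T$. Lemma \ref{lem:cmp} gives $U^n(t,x)=G_n(t,x)$ for $x\le x_0$ and $t$ near $T$.

By the choice of $n$, there are times arbitrarily close to $T$ at which $U^n(t,x)>G_n(t,x)$ for some $x$. At such a time the section of $\cB^n$ is disconnected. \qed

\begin{thebibliography}{99}
\bibitem{ABEH} G. Alonso Alvarez, E. Bayraktar, I. Ekren and L. Huang. Sequential optimal contracting in continuous time. arXiv:2411.04262, 2024.
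\bibitem{AEH} G. Alonso Alvarez, I. Ekren and L. Huang. Contracting with discretionary bonuses. arXiv:2511.23424, 2025.
\bibitem{BDV} A. Bovo, T. De Angelis and S. Villeneuve. A continuous-time dynamic contracting problem with limited liability and finite horizon. arXiv:2609.18287, 2026.
\bibitem{BF} H. Brezis and A. Friedman. Estimates on the support of solutions of parabolic variational inequalities. \emph{Illinois J. Math.} 20, 1976.
\bibitem{CQQ} X. Chen, S. Qian and G. Qiao. Classical value function regularity in optimal contract design with quadratic effort cost. arXiv:2503.08503.
\bibitem{CG} Y.-S. A. Chen and X. Guo. Impulse control of multidimensional jump diffusions in finite time horizon. \emph{SIAM J. Control Optim.} 51, 2013.
\bibitem{CTT} J. Claisse, D. Talay and X. Tan. A pseudo-Markov property for controlled diffusion processes. \emph{SIAM J. Control Optim.} 54, 2016.
\bibitem{CFKS} M. G. Crandall, K. Fok, M. Kocan and A. \'Swi\c{e}ch. Remarks on nonlinear uniformly parabolic equations. \emph{Indiana Univ. Math. J.} 47, 1998.
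\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions. User's guide to viscosity solutions of second order partial differential equations. \emph{Bull. Amer. Math. Soc.} 27, 1992.
\bibitem{CPT} J. Cvitani\'c, D. Possama\"i and N. Touzi. Dynamic programming approach to principal--agent problems. \emph{Finance Stoch.} 22, 2018.
\bibitem{GGIS} Y. Giga, S. Goto, H. Ishii and M.-H. Sato. Comparison principle and convexity preserving properties for singular degenerate parabolic equations on unbounded domains. \emph{Indiana Univ. Math. J.} 40, 1991.
\bibitem{HM} B. Holmstr\"om and P. Milgrom. Aggregation and linearity in the provision of intertemporal incentives. \emph{Econometrica} 55, 1987.
\bibitem{KLM} T. Kagaya, Q. Liu and H. Mitake. Quasiconvexity preserving property for fully nonlinear nonlocal parabolic equations. arXiv:2205.00863, 2022.
\bibitem{Kor} N. J. Korevaar. Convex solutions to nonlinear elliptic and parabolic boundary value problems. \emph{Indiana Univ. Math. J.} 32, 1983.
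\bibitem{Kry} N. V. Krylov. \emph{Controlled Diffusion Processes}. Springer, 1980.
\bibitem{PT} D. Possama\"i and N. Touzi. Is there a golden parachute in Sannikov's principal--agent problem? arXiv:2007.05529, 2020.
\bibitem{San} Y. Sannikov. A continuous-time version of the principal--agent problem. \emph{Rev. Econ. Stud.} 75, 2008.
\end{thebibliography}

\end{document}
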